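\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lmm}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{varthm}{Theorem}
\renewcommand{\thevarthm}{\Alph{varthm}}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Co}{\mathbb C}
\newcommand{\Oh}{\mathcal O}
\newcommand{\J}{\mathfrak J}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\reg}[1]{\Gamma_{\mathrm{reg}}(#1)}
\DeclareMathOperator{\rk}{rk}
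\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\codim}{codim}

\title[The genericity conjecture for spaces of regular sections]{The genericity conjecture for spaces of regular sections and the orders of automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple complex algebraic group and let $X=G/P$ be a flag variety. We prove that for all but finitely many line bundles on $X$ the rational cohomology of the space of regular sections is the tensor product of the cohomology of $G$ and that of the quotient. This is the strong genericity conjecture of Gorinov and Konovalov. For semi-simple $G$ the conjecture is false as stated, and we prove a corrected form, which extends to vector bundles and complete intersections. The corresponding moduli stacks have trivial rational Chow rings.

We also disprove the parsimony conjecture of the same authors, and replace it for projective spaces by an exact formula: the least common multiple of the orders of the projective automorphism groups of smooth hypersurfaces of degree $d\geq 3$ in $\PP^n$ is $(d-1)^n\prod_{i=2}^{n+1}\big((d-1)^i-(-1)^i\big)$.
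\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an algebraic vector bundle over a smooth complex projective variety $X$. We write $U=\reg{X,E}$ for the space of {\it regular} sections of $E$, i.e.\ those that meet the zero section transversally. When a connected reductive group $K$ acts on the pair $(X,E)$, the quotient of $U$ by $K$ is a moduli space, and one would like to read off its cohomology from that of $U$. Following A.~Gorinov and N.~Konovalov \cite{GK}, we say that the {\it division theorem} holds for $K$ if the orbit maps $K\to U$ are surjective in rational cohomology. The Leray--Hirsch theorem then gives a ring isomorphism
$$H^*(U,\Q)\cong H^*(K,\Q)\otimes H^*_K(U,\Q).$$

The first result of this kind is due to C.~Peters and J.~Steenbrink \cite{PS} and concerns hypersurfaces of degree $\geq 3$ in $\PP^n$. A version for curves on a quadric enters O.~Tommasi's calculation of the cohomology of $\mathcal M_4$ \cite{Tom}, and there are versions for complete intersections and for nodal hypersurfaces in $\PP^n$ \cite{Gor,Kon}. Gorinov and Konovalov found a general criterion in terms of the Euler class of a jet bundle. They conjectured that on every flag variety $G/P$ the division theorem for $G$ holds for some line bundle (the {\it weak genericity conjecture}), and indeed for all but finitely many (the {\it strong genericity conjecture}); see \cite[\S5.1]{GK}. They verified the strong version by explicit calculation for projective spaces, quadrics and the flag varieties of $SL_3$.

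Their criterion requires certain matrices, whose entries are polynomials in the weight of the line bundle, to have full rank. So the strong conjecture is a finiteness statement about the integral points of a determinantal variety. The difficulty is that in Picard rank $\geq 2$ the entries can change sign inside the ample cone, and their leading terms can vanish on its boundary.

\smallskip

To state our results, let $G$ be a connected semi-simple group with fundamental weights $\omega_i$. A line bundle on $G/P$ has the form $\Oh(\lambda)$ with $\lambda=\sum_{i\in I}a_i\omega_i$, where $I$ indexes the simple roots outside the Levi subgroup of $P$. It has non-zero sections if and only if $\lambda$ is dominant, and it is ample if and only if all $a_i>0$. For each simple factor of $G$ take the largest coefficient $a_i$ that belongs to this factor (or $0$ if there is none). We call the smallest of these numbers the {\it size} of $\lambda$. For $G$ simple the size is just $\max a_i$. The {\it depth} of $\lambda$ is $\min_{i\in I}a_i$.

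\begin{varthm}\label{A}
There is a constant $c$, depending only on $G$, with the following property. For every parabolic subgroup $P\subset G$ and every dominant weight $\lambda$ of $P$ of size $>c$, the division theorem holds for the actions of $G\times\Co^*$ and of $G$ on $\reg{G/P,\Oh(\lambda)}$.

In particular, the strong genericity conjecture is true for every flag variety of every simple group.
\end{varthm}

Here $\Co^*$ acts by rescaling the sections. Some condition on each simple factor is necessary: the division theorem fails for all the bundles $\Oh(d,1)$, $d\geq 1$, on $\PP^1\times\PP^1$ (Example~\ref{product}). Theorem~\ref{A} extends to bundles of higher rank.

\begin{varthm}\label{B}
Let $X=G/P$ have dimension $n$, and suppose that $P$ contains no simple factor of $G$.
\begin{enumerate}
\item Let $E_0$ be a globally generated equivariant vector bundle over $X$ of rank $\leq n+1$. Then the division theorem holds for the action of $G\times\Co^*$ on $\reg{X,E_0\otimes\Oh(\lambda)}$ for all ample $\lambda$ of sufficiently large size.
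\item Let $1\leq r\leq n$. Then the division theorem holds for the action of $G\times GL_r(\Co)$ on $\reg{X,\Oh(\lambda)^{\oplus r}}$ for all $\lambda$ of sufficiently large depth.
\end{enumerate}
\end{varthm}

In all these cases the quotient is an affine variety, the tensor product decomposition respects mixed Hodge structures, and the rational Chow ring of the moduli stack is $\Q$ (Corollary~\ref{summary}). For complete intersections in $\PP^n$ such Chow rings were studied by A.~Di Lorenzo \cite{DL}. We do not obtain a numerical value for $c$, and we do not list the exceptional weights.

The proof does not evaluate the matrices of \cite{GK}. Instead we show that a failure of the division theorem produces a non-constant Weyl invariant polynomial $q$ such that $\Delta q$, where $\Delta$ is the product of the positive roots, satisfies a differential equation with constant coefficients that depend on $\lambda$. We rescale this equation along $\lambda$ and, separately, by the distance from $\lambda$ to the boundary of the ample cone. The limit equation has no solutions of the required form, whatever the ratios of the $a_i$. Those $a_i$ that remain bounded are removed beforehand by integrating along a projection to a smaller flag variety. The top order term of the equation corresponds to a power of $c_1(\Oh(\lambda))$. Fibre integrals of this sort were used by J.~K\k{e}dra and D.~McDuff \cite{KMcD} to detect the cohomology of $BG$ in groups of symplectomorphisms of flag varieties.

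\smallskip

The second theme of \cite{GK} is that the division theorem yields an integer which is divisible by the order of the automorphism group of every smooth zero locus. The {\it parsimony conjecture} \cite[\S5.2]{GK} predicts that each prime factor of this integer is the order of an automorphism. This turns out to be false already for a three-dimensional quadric (Example~\ref{parsimony}). For projective spaces it is true by a result of V.~Gonz\'alez-Aguilera and A.~Liendo \cite{GAL}, and in this case we find the exact exponent of every prime.

\begin{varthm}\label{C}
Let $n\geq 1$ and $d\geq 3$. The least common multiple of the orders of the projective automorphism groups of smooth hypersurfaces of degree $d$ in $\PP^n(\Co)$ is
$$(d-1)^n\prod_{i=2}^{n+1}\big((d-1)^i-(-1)^i\big).$$
\end{varthm}

This is the analogue for hypersurfaces of Minkowski's theorem on finite subgroups of $GL_n(\Q)$, see \cite{Serre}. The common multiple found in \cite{GK} is larger by a factor of $(d-1)^{n(n-1)/2}$, and we use it as the upper bound at the primes not dividing $d-1$. Abelian automorphism groups were studied by Z.~Zheng \cite{Zheng}. The largest order of an automorphism group was determined by L.~Esser and J.~Li \cite{EL} and by S.~Yang, X.~Yu and Z.~Zhu \cite{YYZ}.

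\smallskip

Here is a plan of the paper. In Section~\ref{seceuler} we restate the criterion of \cite{GK} in terms of an ideal in $H^*(BK)$ and describe the annihilator of this ideal by a differential equation. Section~\ref{secmonic} contains the rescaling argument and our main technical result, Theorem~\ref{monic}. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{secappl}, and Theorem~\ref{C} in Section~\ref{secaut}, which can be read independently. Section~\ref{secconj} contains the two counterexamples and a conjecture.

{\bf Notation.} Varieties are complex and irreducible. Cohomology has rational coefficients, which we extend to $\R$ when we use inner products or take limits. The group $G$ is connected and semi-simple. Passing to a finite cover of $G$ affects none of our statements, so we assume $G$ simply connected. We fix a maximal torus $T\subset P$ and denote the Weyl group and the set of positive roots by $W$ and $R^+$. The corresponding objects for the Levi subgroup of $P$ are $W_P$ and $R_P^+$. Chern classes of equivariant bundles are taken in equivariant cohomology, and $\int_Y$ denotes the degree of the underlying non-equivariant class. We set $\m_K=H^{>0}(BK)$.

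\section{Euler classes and invariant polynomials}\label{seceuler}

In Section~\ref{ideal} we attach an ideal to an equivariant cohomology class, and show that the division theorem holds if the ideal of the Euler class of the jet bundle is $\m_K$. In Section~\ref{operators} we describe the linear forms that vanish on such an ideal in the case of a flag variety.

\subsection{The ideal of a class}\label{ideal}
Let $K$ be a connected reductive group acting on a smooth projective variety $Y$ of dimension $m$, and let $\pi_*\colon H^*_K(Y)\to H^{*-2m}(BK)$ be integration along $Y$.

\begin{dfn}
For a homogeneous class $\Phi\in H^*_K(Y)$ we set $\J_K(\Phi)=\{\pi_*(\Phi x)\mid x\in H^*_K(Y)\}$.
\end{dfn}

This is a homogeneous ideal of $H^*(BK)$, and it is contained in $\m_K$ if $\deg\Phi>2m$. If $p\colon Y\to X$ is an equivariant morphism of smooth projective varieties, then the projection formula gives
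\begin{equation}\label{push}
\J_K(p_*(\Phi x))\subset\J_K(\Phi)\quad\text{for all homogeneous }x\in H^*_K(Y).
\end{equation}

Let $L$ be an equivariant line bundle over $Y$. Its first jet bundle $J(L)$ is an extension of $L$ by $\Omega_Y\otimes L$. The zeroes of the jet of a section $s$ will be called the {\it singular points} of $s$. Thus $s$ is regular if and only if it has no singular points. Set
$$e(L)=c_{m+1}(J(L))\in H_K^{2m+2}(Y),\qquad \delta(L)=\int_Y c_m(J(L)).$$
If $M$ is another equivariant line bundle, then $J(L\otimes M)$ and $J(L)\otimes M$ have the same Chern classes. Hence
\begin{equation}\label{twist}
e(L\otimes M)=\sum_{j=0}^{m+1}c_j(J(L))\,c_1(M)^{m+1-j}.
\end{equation}

The first assertion of the next proposition is a rational form of the criterion of \cite{GK}.

\begin{prop}\label{criterion}
Suppose $\J_K(e(L))=\m_K$. Then the division theorem holds for the action of $K$ on $U=\reg{Y,L}$. If moreover $H^*_K(Y)$ is spanned by classes of equivariant algebraic cycles, then $CH^i_K(U)\otimes\Q=0$ for $i>0$.
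\end{prop}

\begin{proof}
Taking jets gives an invariant nowhere vanishing section of the pullback of $J(L)$ to $U\times Y$. So $e(L)$ vanishes in $H^*_K(U\times Y)$. Integrating along $Y$, we see that $\J_K(e(L))=\m_K$ maps to zero in $H^*_K(U)$. The ring $H^*(K)$ is generated by classes that transgress to elements of $\m_K$ in the universal bundle. Their transgressions in the principal bundle $U\times EK\to (U\times EK)/K$ are therefore zero, so these classes extend from an orbit to $U$.

The same relations hold in the equivariant Chow ring. Since $U$ is open in a representation of $K$, this ring is rationally a quotient of $CH^*(BK)\otimes\Q=H^{2*}(BK)$, see \cite{EG}.
\end{proof}

\begin{lmm}\label{scalars}
Let $K=G\times\Co^*$, where $\Co^*$ acts trivially on $Y$ and by scalars on $L$. If $\J_G(e(L))=\m_G$ and $\delta(L)\neq 0$, then $\J_K(e(L))=\m_K$.
\end{lmm}

\begin{proof}
Write $H^*(BK)=H^*(BG)[z]$. Since $H^2(BG)=0$, formula \eqref{twist} gives $\pi_*(e(L))=\delta(L)z$. So $\J_K(e(L))$ contains $z$, and modulo $z$ it equals $\J_G(e(L))$.
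\end{proof}

\subsection{Differential operators}\label{operators}
Let $X=G/P$ and $n=\dim X$. Let $\fa$ be the real span of the weights, and let $A=\bigoplus A_k$ be the symmetric algebra of $\fa$. We use the standard identifications
$$H^{2*}(BG,\R)=A^W,\qquad H^{2*}_G(X,\R)=A^{W_P},\qquad c_1(\Oh(\lambda))=\lambda.$$
From now on degrees are polynomial degrees, i.e.\ half the cohomological ones. Set $\Delta=\prod_{\alpha\in R^+}\alpha$ and $\Delta_P=\prod_{\alpha\in R_P^+}\alpha$. The localisation formula reads
\begin{equation}\label{localisation}
\pi_*(\Phi)=\sum_{w\in W/W_P}w\left(\frac{\Phi\Delta_P}{\Delta}\right).
\end{equation}

Choose a $W$-invariant inner product $(-,-)$ on $\fa$ for which all roots have length $\leq 1$. An element $g\in A$ can then be viewed both as a polynomial function on $\fa$ and as a differential operator $g(\partial)$ with constant coefficients. For $v\in\fa$ this operator is the directional derivative $\partial_v$. We equip $A$ with Fischer's inner product $\langle g,h\rangle=(g(\partial)h)(0)$, see \cite{Fischer}. The monomials in an orthonormal basis of $\fa$ are orthogonal and have positive square norm, so this product is positive definite. It is $W$-invariant, and $g(\partial)$ is adjoint to multiplication by $g$.

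\begin{lmm}\label{duality}
Let $\theta$ be a linear form on $A_k^W$, $k\geq 0$. There is a unique $q\in A^W_k$ such that $\theta(g)=\langle\Delta g,\Delta q\rangle$ for all $g\in A_k^W$. If $\Phi\in A^{W_P}$ and $x\in A$ are homogeneous and $\deg\Phi+\deg x=n+k$, then
$$\big\langle x,(\Delta_P\Phi)(\partial)(\Delta q)\big\rangle=\frac{|W_P|}{|W|}\,\theta\big(\pi_*(\Phi\bar x)\big),$$
where $\bar x$ is the average of $x$ over $W_P$. In particular, if $\theta$ vanishes on the degree $k$ part of $\J_G(\Phi)$, then $(\Delta_P\Phi)(\partial)(\Delta q)=0$.
\end{lmm}

\begin{proof}
The first claim holds because $(g,q)\mapsto\langle\Delta g,\Delta q\rangle$ is an inner product on $A^W_k$. The left hand side of the formula equals $\langle x\Delta_P\Phi,\Delta q\rangle$. As $\Delta q$ is anti-invariant, we may replace $x\Delta_P\Phi$ by its anti-invariant projection. Summing first over $W_P$ and then using \eqref{localisation}, we find that this projection is
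$$\frac{1}{|W|}\sum_{w\in W}\det(w)\,w(x\Delta_P\Phi)=\frac{|W_P|}{|W|}\,\Delta\,\pi_*(\Phi\bar x).$$
\end{proof}

\section{Monic polynomials in an ample class}\label{secmonic}

In this section $X=G/P$ has dimension $n$, and $P$ contains no simple factor of $G$. We show that the ideal of a monic polynomial of degree $n+1$ in an ample class $\mu$ is $\m_G$ as soon as $\mu$ has large depth (Theorem~\ref{monic}). What matters for the applications is that nothing is assumed about the direction of $\mu$.

\subsection{Rescaling}
Let $\mu\in\fa$ be orthogonal to $R_P^+$, and suppose that
$$b=b(\mu)=\min_{\alpha\in R^+\setminus R^+_P}(\alpha,\mu)$$
is positive. Note that $b(\mu)\to\infty$ if and only if the depth of $\mu$ tends to infinity. For $F\in A$ we define a polynomial on $\R\times\fa$ by
$$F^\mu(u,y)=F(u\mu+by).$$
For example, $\Delta^\mu$ is a positive multiple of
\begin{equation}\label{D}
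D_\mu(u,y)=\Delta_P(y)\prod_{\alpha\in R^+\setminus R_P^+}\big(u+\eta_\alpha\cdot(\alpha,y)\big),\qquad \eta_\alpha=\frac{b}{(\alpha,\mu)}\in(0,1].
\end{equation}
The product has $n$ factors. The next lemma says that a rescaled invariant cannot be nearly independent of~$u$.

\begin{lmm}\label{depends}
Let $q\in A^W_k$ with $k\geq 1$, and write $q^\mu=Q_0(y)+uQ_1(y)+\cdots$. Then $\|Q_0\|^2\leq \rk G\cdot\|Q_1\|^2$.
\end{lmm}

\begin{proof}
Write $\fa=\bigoplus\fa_s$ according to the simple factors of $G$. The $\fa_s$ are pairwise non-isomorphic irreducible representations of $W$. The quadratic form $v\mapsto\|\partial_vq\|^2$ is $W$-invariant, so it equals $\sum t_s|v_s|^2$ for some $t_s\geq 0$. By adjointness and Euler's identity its trace is $k\|q\|^2$. Hence $\rk G\cdot\sum t_s\geq\|q\|^2$.

Each simple factor has a root in $R^+\setminus R_P^+$, so $|\mu_s|\geq b$ for all $s$. It follows that $\rk G\cdot\|\partial_\mu q\|^2\geq b^2\|q\|^2$. It remains to note that $Q_0=b^kq$ and $Q_1=b^{k-1}\partial_\mu q$.
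\end{proof}

By a {\it polynomial in $\mu$ of degree $l$ with leading coefficient $\kappa$} we mean an expression
$$\Phi(\mu)=\kappa\mu^l+\beta_1\mu^{l-1}+\cdots+\beta_l,$$
where $\kappa\in\R$ and $\beta_j\in A_j^{W_P}$ do not depend on $\mu$. We allow $\kappa=0$, and call $\Phi$ {\it monic} if $\kappa=1$. The chain rule gives
\begin{equation}\label{chain}
\big(\Phi(\mu)(\partial)F\big)^\mu=\Big(\kappa\,\partial_u^l+\sum_{j=1}^lb^{-j}\beta_j(\partial_y)\,\partial_u^{l-j}\Big)F^\mu.
\end{equation}
The scalar $\tau$ in the following lemma will be needed only for complete intersections.

\begin{lmm}\label{limit}
Fix $k\geq 1$. Consider a sequence of triples $(\mu,q,\tau)$ such that $b(\mu)\to\infty$ and $(q,\tau)$ is a non-zero element of $A_k^W\oplus\R$. After multiplying the pairs $(q,\tau)$ by non-zero constants and passing to a subsequence, the triples $(D_\mu,q^\mu,\tau)$ converge to a triple $(D,Q,\tau_\infty)$ with $(Q,\tau_\infty)\neq 0$. This limit has the following properties.
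\begin{enumerate}
\item Let $\Phi,\Psi$ be polynomials in $\mu$ of degrees $l,l'$ with leading coefficients $\kappa,\kappa'$. If
$$\Delta_P(\partial)\big(\Phi(\mu)(\partial)(\Delta q)+\tau\,\Psi(\mu)(\partial)\Delta\big)=0$$
for all terms of the sequence, then $\Delta_P(\partial_y)\big(\kappa\,\partial_u^l(DQ)+\kappa'\tau_\infty\partial_u^{l'}D\big)=0$.
\item If $\Delta_P(\partial_y)\,\partial_u^{n+1}(DQ)=0$, then $Q=0$.
\item $\Delta_P(\partial_y)\,\partial_u^nD$ is a non-zero constant.
\end{enumerate}
\end{lmm}

\begin{proof}
The pairs $(q^\mu,\tau)$ are non-zero and lie in a fixed finite-dimensional vector space. We normalise them to have norm $1$, and choose a subsequence along which they and the numbers $\eta_\alpha$ converge. By \eqref{D} the limit $D$ has degree $n$ in $u$, with leading coefficient $\Delta_P(y)$. So the expression in (3) equals $n!\,\|\Delta_P\|^2$.

To prove (1), substitute $u\mu+by$ in the given equation. Under this substitution $\Delta_P(\partial)$ becomes a positive multiple of $\Delta_P(\partial_y)$, and $\Delta$ becomes a positive multiple of $D_\mu$. Both constants are common to the two summands, so we may cancel them. Now apply \eqref{chain} and let $b\to\infty$.

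To prove (2), suppose $Q\neq 0$. The inequality of Lemma~\ref{depends} persists in the limit, so $Q$ has degree $i\geq 1$ in $u$. Let $Q_i(y)\neq 0$ be its leading coefficient. Taking the coefficient of $u^{i-1}$ in the equation we get $\Delta_P(\partial)(\Delta_PQ_i)=0$. But then
$$\|\Delta_PQ_i\|^2=\big\langle Q_i,\Delta_P(\partial)(\Delta_PQ_i)\big\rangle=0,$$
which is absurd.
\end{proof}

\subsection{The ideal of a monic polynomial}

\begin{thm}\label{monic}
Let $\Phi$ be a monic polynomial in $\mu$ of degree $n+1$. Then $\J_G(\Phi(\mu))=\m_G$ for all $\mu$ of sufficiently large depth.
\end{thm}

\begin{proof}
Suppose that this fails for a sequence of $\mu$ with $b(\mu)\to\infty$. The ideal $\m_G$ is finitely generated. So after passing to a subsequence there is a fixed $k\geq 1$ such that none of the ideals $\J_G(\Phi(\mu))$ contains $A^W_k$. By Lemma~\ref{duality}, for each $\mu$ there is a non-zero $q\in A^W_k$ with $(\Delta_P\Phi(\mu))(\partial)(\Delta q)=0$. Apply Lemma~\ref{limit} with $\tau=0$. The limit $Q$ is non-zero, while parts (1) and (2) of the lemma show that it is zero.
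\end{proof}

\section{Applications}\label{secappl}

A weight of large size need not have large depth. In Section~\ref{fibrations} we deal with this by pushing the Euler class forward to a flag variety on which the weight is deep. The result is a non-zero multiple of a monic polynomial provided some section has an isolated singular point, and in Section~\ref{isolated} we construct such sections. Theorems~\ref{A} and~\ref{B} are proved in Sections~\ref{proofA} and~\ref{ci}, and their consequences are collected in Section~\ref{secsummary}.

\subsection{Varieties fibred over a flag variety}\label{fibrations}
The following lemma is standard, cf.\ \cite[Chapter 3]{GKZ}.

\begin{lmm}\label{positive}
Let $\mathcal E$ be a vector bundle over a smooth projective variety $F$ of dimension $f$, generated by a vector space $V$ of sections. If some element of $V$ has an isolated zero, then $\int_Fc_f(\mathcal E)>0$.
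\end{lmm}

\begin{proof}
We may assume $f>0$. Let $\mathcal K$ be the kernel of $V\otimes\Oh_F\to\mathcal E$, and let $\PP(\mathcal K)$ be the bundle of lines in $\mathcal K$. The fibres of $\PP(\mathcal K)\to\PP(V)$ are the zero loci of the sections. One of them has an isolated point, so this map is generically finite onto its image. Hence the top power of the hyperplane class on $\PP(\mathcal K)$ has positive degree. This degree is $\int_Fc(\mathcal K)^{-1}=\int_Fc_f(\mathcal E)$.
\end{proof}

\begin{prop}\label{relative}
Let $Y$ be a smooth projective $G$-variety with an equivariant morphism $p\colon Y\to X_1=G/P_1$, where $P_1$ contains no simple factor of $G$. Let $L$ be a very ample equivariant line bundle over $Y$, and suppose that some section of $L$ has an isolated singular point. Then $\delta(L)>0$, and
$$\J_G\big(e(L\otimes p^*\Oh(\mu))\big)=\m_G$$
for all weights $\mu$ of $P_1$ of sufficiently large depth.
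\end{prop}

\begin{proof}
Since $L$ is very ample, $J(L)$ is generated by the jets of global sections, so $\delta(L)>0$ by Lemma~\ref{positive}. The map $p$ is a fibre bundle over a simply connected base, so its fibres are smooth and connected. Let $F$ be the fibre through the isolated singular point, and set $f=\dim F$. Applying the lemma to $J(L)|_F$ we see that $\kappa=\int_Fc_f(J(L))$ is positive.

Set $n_1=\dim X_1$. By \eqref{twist},
$$p_*\,e(L\otimes p^*\Oh(\mu))=\kappa\,\mu^{n_1+1}+\sum_{j=1}^{n_1+1}p_*\big(c_{f+j}(J(L))\big)\,\mu^{n_1+1-j}.$$
This is $\kappa$ times a monic polynomial in $\mu$. We conclude by Theorem~\ref{monic} and \eqref{push}.
\end{proof}

\subsection{Isolated singular points}\label{isolated}
Let $X=G/P$ have dimension $n$, let $E_0$ be a globally generated equivariant bundle of rank $r\leq n+1$ over $X$, and let $\rho\colon Y\to X$ be the bundle of lines in $E_0^*$. For a weight $\nu$ of $P$ we set
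$$E_\nu=E_0\otimes\Oh(\nu),\qquad L_\nu=\Oh_Y(1)\otimes\rho^*\Oh(\nu).$$
A section $s$ of $E_\nu$ is the same thing as a section of $L_\nu$. The latter is singular at $(x,\xi)\in Y$ if and only if $s(x)=0$ and $\xi\circ ds_x=0$. So $\reg{X,E_\nu}=\reg{Y,L_\nu}$; this is the Cayley trick. If $\nu$ is ample, then $\Oh(\nu)$ is very ample. Hence $L_\nu$ is very ample, and every 1-jet of $E_\nu$ is the jet of a global section.

For $E_0=\Oh$ the next proposition follows from the description of the dual varieties of flag varieties by F.~Knop and G.~Menzel \cite{KnM}. The comparison of a variety with a fibre that we use below is familiar from \cite{BFS}.

\begin{prop}\label{nodefect}
If $\nu$ is ample and has size $\geq 2$, then some section of $L_\nu$ has an isolated singular point.
\end{prop}

\begin{proof}
In each simple factor choose one fundamental weight whose coefficient in $\nu$ is $\geq 2$, and let $\mu_0$ be the sum of these weights. Let $X_0=G/P_0$, $P_0\supset P$, be the flag variety on which $\mu_0$ is ample, and set $n_0=\dim X_0$. Let $F\subset X$ and $F'\subset Y$ be the fibres over the base point of $X_0$.

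Embed $Y$ in a projective space using $L_\nu$. Take a general pair consisting of a point $y=(x,\xi)\in F'$ and a hyperplane $\{s=0\}$ tangent to $F'$ at $y$. By the biduality theorem \cite[Chapter 1]{GKZ}, the hyperplane is tangent to $F'$ along a linear subspace $\Pi\subset F'$. Set $t=\dim\Pi$. By generic smoothness of the map from the conormal variety of $F'$ to the dual variety, the Hessian of $s|_{F'}$ at $y$ has corank $t$. We claim that $t\leq n_0$.

Suppose first that $\rho(\Pi)=\{x\}$. The differential $ds_x$ restricts to a general linear map $T_xF\to\ker\xi$, and $\Pi$ is the projectivised annihilator of its image in the fibre of $E_\nu^*$. So
$$t=\max\big(0,\ r-1-(n-n_0)\big)\leq n_0.$$

Suppose now that $\rho|_\Pi$ is not constant. Since $\Oh_Y(1)$ is globally generated and $L_\nu|_\Pi=\Oh(1)$, we have $\rho^*\Oh(\nu)|_\Pi=\Oh(1)$. So $X$, embedded using $\Oh(\nu)$, contains a linear subspace of dimension $t$. By the Borel fixed point theorem it contains a $T$-stable one. Let $\chi_0,\ldots,\chi_t$ be the weights of $T$ on the corresponding vector subspace. For $i\neq j$ the difference $\chi_i-\chi_j$ is a weight of the tangent space of $X$ at a fixed point, and hence a root. As the difference of two roots from different simple factors is not a root, all these roots belong to one simple factor. Let $h$ be the height of the highest root of this factor. The heights of the weights $\chi_i-\chi_0$ are distinct integers, and any two of them differ by at most $h$. So $t\leq h$. On the other hand, one can pass from the chosen simple root of this factor to the highest root by adding one simple root at a time, staying inside $R^+$. This gives $h$ elements of $R^+\setminus R^+_{P_0}$, so $h\leq n_0$. The claim is proved.

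We now add to $s$ products $s_0s_1$, where $s_0$ is a section of $\Oh(\mu_0)$ that vanishes at the base point of $X_0$ and $s_1$ is a section of $L_{\nu-\mu_0}$. This does not change $s|_{F'}$. Note that $\Oh(\mu_0)$ is very ample on $X_0$ and $L_{\nu-\mu_0}$ is very ample on $Y$. Using a product with $s_1(y)\neq 0$ we make $s$ singular at $y$. Using products with $s_1(y)=0$ we can then add to its Hessian any quadratic form on $T_yY$ that vanishes on $T_yF'$. A quadratic form of corank $t$ on a subspace of codimension $n_0\geq t$ has a non-degenerate extension. So we obtain a section with a non-degenerate, and hence isolated, singular point at $y$.
\end{proof}

\subsection{Line bundles and their twists}\label{proofA}

\begin{proof}[Proof of part 1 of Theorem~\ref{B}]
We first show that $\J_G(e(L_\lambda))=\m_G$ for all ample $\lambda$ of sufficiently large size. Otherwise this fails for a sequence of ample weights $\lambda=\sum_{i\in I}a_i\omega_i$ whose sizes tend to infinity. After passing to a subsequence, there is a subset $I_1\subset I$ such that $a_i\to\infty$ for $i\in I_1$ and $a_i$ is constant for $i\notin I_1$. The set $I_1$ meets every simple factor. Write $\lambda=\nu+\mu$, where
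$$\nu=\sum_{i\in I_1}2\omega_i+\sum_{i\in I\setminus I_1}a_i\omega_i,\qquad\mu=\sum_{i\in I_1}(a_i-2)\omega_i.$$
The weight $\nu$ is fixed, ample and of size $\geq 2$, so Proposition~\ref{nodefect} applies to it. Let $P_1\supset P$ be the parabolic subgroup that corresponds to $I_1$, and let $p\colon Y\to G/P_1$ be the projection. Then $L_\lambda=L_\nu\otimes p^*\Oh(\mu)$, and the depth of $\mu$ as a weight of $P_1$ tends to infinity. This contradicts Proposition~\ref{relative}.

By the same two propositions $\delta(L_\lambda)>0$ whenever $\lambda$ is ample of size $\geq 2$. It remains to apply Lemma~\ref{scalars} and Proposition~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
A dominant weight $\lambda$ of $P$ is ample on $G/P'$ for some $P'\supset P$. Pulling back along the smooth map $G/P\to G/P'$ identifies the two spaces of regular sections. So we may assume $\lambda$ ample and apply part 1 of Theorem~\ref{B} with $E_0=\Oh$. There are finitely many conjugacy classes of parabolic subgroups, so one constant $c$ serves for all of them. The division theorem for $G\times\Co^*$ implies that for $G$.

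If $G$ is simple, then only finitely many dominant weights have size $\leq c$. For a weight that is not dominant there are no regular sections, and the division theorem holds vacuously.
\end{proof}

\subsection{Complete intersections}\label{ci}

\begin{proof}[Proof of part 2 of Theorem~\ref{B}]
Set $K=G\times GL_r(\Co)$ and $E_0=\Oh\otimes\Co^r$. We have $H^*(BK,\R)=A^W[\gamma_1,\ldots,\gamma_r]$, where $\gamma_i=c_i(E_0)$. By Proposition~\ref{criterion} it suffices to show that $\J=\J_K(e(L_\lambda))$ equals $\m_K$ for $\lambda$ of large depth.

Suppose that this fails for a sequence of weights whose depths tend to infinity. By Nakayama's lemma, for each of them there is a non-zero linear form $\theta$ on some graded piece of $\m_K/(\m_K^2+\J)$. We may assume that the degree $k$ of this piece is fixed. The degree $1$ part of $\m_K$ is spanned by $\gamma_1$. It contains $\pi_*(e(L_\lambda))$, which is non-zero since it restricts to $\delta(L_\lambda)z$ on the scalar matrices. Hence $k\geq 2$. Let $q\in A_k^W$ represent the restriction of $\theta$ to $A_k^W$ as in Lemma~\ref{duality}, and set $\tau=\theta(\gamma_k)/\|\Delta\|^2$, with the convention that $\gamma_k=0$ for $k>r$. Then $(q,\tau)\neq 0$.

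Set $\zeta=c_1(L_\lambda)$. The bundle $J(L_\lambda)$ is an extension of $\rho^*E_\lambda$ by $\rho^*\Omega_X\otimes L_\lambda$. Moreover, $\rho_*(\zeta^{r-1+i})=h_i(E_\lambda)$ is the $i$-th complete symmetric function of the Chern roots of $E_\lambda$. So for $l\geq 0$
$$\rho_*\big(e(L_\lambda)\zeta^l\big)=c_r(E_\lambda)\sum_jc_j(\Omega_X)\,h_{n-r+1+l-j}(E_\lambda).$$
Since $\theta$ kills $\m_K^2$, we may calculate modulo $\gamma_k^2$ and all $\gamma_i$ with $i\neq k$. Then
$$c_r(E_\lambda)\equiv\lambda^r+\gamma_k\lambda^{r-k},\qquad h_i(E_\lambda)\equiv\binom{i+r-1}{r-1}\lambda^i-(-1)^k\binom{i+r-1}{r-1+k}\gamma_k\lambda^{i-k}.$$
It follows that
$$\rho_*\big(e(L_\lambda)\zeta^l\big)\equiv\binom{n+l}{r-1}\big(\Phi_l(\lambda)+\gamma_k\Psi_l(\lambda)\big).$$
Here $\Phi_l$ is a monic polynomial in $\lambda$ of degree $n+1+l$. The term $\gamma_k\Psi_l$ is absent if $k>r$. Otherwise $\Psi_l$ is a polynomial of degree $n+1+l-k$ with leading coefficient
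$$\kappa_l=1-(-1)^k\binom{n+l}{r-1+k}\Big/\binom{n+l}{r-1}.$$
Using \eqref{push} and Lemma~\ref{duality} in degrees $k$ and $0$, we get
$$\Delta_P(\partial)\big(\Phi_l(\lambda)(\partial)(\Delta q)+\tau\,\Psi_l(\lambda)(\partial)\Delta\big)=0,\qquad 0\leq l\leq k-1.$$
Lemma~\ref{limit} now gives a limit $(D,Q,\tau_\infty)$ with $(Q,\tau_\infty)\neq 0$ and
\begin{equation}\label{system}
\Delta_P(\partial_y)\big(\partial_u^{n+1+l}(DQ)+\kappa_l\tau_\infty\,\partial_u^{n+1+l-k}D\big)=0,\qquad 0\leq l\leq k-1.
\end{equation}

We claim that $\tau_\infty=0$. This is clear if $k>r$. If $k\leq r$, differentiate equation \eqref{system} for $l=k-2$ with respect to $u$ and subtract it from the equation for $l=k-1$. By part (3) of Lemma~\ref{limit} we get $(\kappa_{k-1}-\kappa_{k-2})\tau_\infty=0$. Up to a common non-zero factor, $\kappa_{k-1}-1$ and $\kappa_{k-2}-1$ are
$$\prod_{j=1}^k(n-r+j)\qquad\text{and}\qquad\prod_{j=0}^{k-1}(n-r+j).$$
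These differ because $r\leq n$, which proves the claim. Equation \eqref{system} for $l=0$ and part (2) of Lemma~\ref{limit} now give $Q=0$, a contradiction.
\end{proof}

\subsection{Summary}\label{secsummary}

\begin{cor}\label{summary}
Let $U$ be one of the spaces of regular sections in Theorems~\ref{A} and~\ref{B}, with $\lambda$ of sufficiently large size or depth as specified there. Let $K$ be $G\times\Co^*$, or $G\times GL_r(\Co)$ in part 2 of Theorem~\ref{B}. Then $K$ acts on $U$ with finite stabilisers, the geometric quotient $U/K$ exists and is affine, and
$$H^*(U,\Q)\cong H^*(K,\Q)\otimes H^*(U/K,\Q)$$
as rings and as mixed Hodge structures. The rational Chow ring of the stack $[U/K]$ is $\Q$.
\end{cor}

\begin{proof}
In each case $U=\reg{Y,L_\lambda}$, where $L_\lambda$ is very ample and $\delta(L_\lambda)\neq 0$. It is shown in \cite[\S3.3]{GK} that under these two assumptions the division theorem implies all the assertions except the last. The variety $Y$ is a projective bundle over a flag variety, so $H^*_K(Y)$ is spanned by algebraic classes. We have proved that $\J_K(e(L_\lambda))=\m_K$, so the last assertion follows from Proposition~\ref{criterion}.
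\end{proof}

\section{Automorphism groups of hypersurfaces}\label{secaut}

In this section we prove Theorem~\ref{C}. The upper bound is obtained in Section~\ref{upper}, and in Section~\ref{examples} we show that it is attained at every prime.

Let $V=\Co^{n+1}$. We call a form $f$ of degree $d\geq 3$ on $V$ {\it smooth} if $df_x\neq 0$ for all $x\neq 0$, and we denote its stabiliser in $GL(V)$ by $\aut(f)$. The projective automorphism group of the hypersurface $\{f=0\}$ is the quotient of $\aut(f)$ by the scalar matrices of order dividing $d$. Set $a=1-d$. Theorem~\ref{C} is equivalent to the statement that the least common multiple of the numbers $|\aut(f)|$ for smooth $f$ is
$$N=(d-1)^n\prod_{i=1}^{n+1}|a^i-1|.$$

\subsection{The upper bound}\label{upper}
Gorinov and Konovalov \cite[Introduction and \S4.5]{GK} prove that the order of the projective automorphism group of a smooth hypersurface divides
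$$(d-1)^n\prod_{i=2}^{n+1}\big((d-1)^{n+1}+(-1)^{i+1}(d-1)^{n+1-i}\big).$$
In other words, $|\aut(f)|$ divides $(d-1)^{n(n-1)/2}N$. So the following proposition implies that $|\aut(f)|$ divides $N$.

\begin{prop}\label{sylow}
Let $f$ be a smooth form, let $p$ be a prime divisor of $d-1$, and let $S\subset\aut(f)$ be a $p$-group. Then $V^S\neq 0$, and $|S|$ divides $(d-1)^{\codim V^S}$. In particular, $|S|$ divides $(d-1)^n$.
\end{prop}

\begin{proof}
We use induction on $|S|$, the case $S=1$ being trivial. Among the non-trivial irreducible subrepresentations of $V$ choose one, $V_1$, such that the image $S_1$ of $S$ in $GL(V_1)$ has the least possible order. The centre of $S_1$ contains an element of order $p$, which is a scalar by Schur's lemma. So the subgroup $S'\subset S$ of the elements that act on $V_1$ as scalar $p$-th roots of unity has index $|S_1|/p$.

The map $\varphi\colon V_1\to V^*$, $x\mapsto df_x$, is $S$-equivariant and homogeneous of degree $d-1$, and it vanishes only at the origin. As $p$ divides $d-1$, for $g\in S'$ we have $g\varphi(x)=\varphi(gx)=\varphi(x)$. So the span of $\varphi(V_1)$ is a subrepresentation of $V^*$ on which $S$ acts through a group of order $<|S_1|$. The duals of its irreducible summands occur in $V$, and by the choice of $V_1$ they must be trivial. Thus $\varphi(V_1)\subset(V^*)^S$. In particular $V^S\neq 0$.

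It also follows that the components of $\varphi$ are $S_1$-invariant forms of degree $d-1$ on $V_1$ whose only common zero is the origin. Set $m=\dim V_1$. Then $m$ general linear combinations of these forms define a finite map $V_1\to\Co^m$ of degree $(d-1)^m$. A general fibre of this map is a union of free $S_1$-orbits, so $|S_1|$ divides $(d-1)^m$. The kernel of $S\to S_1$ fixes $V^S\oplus V_1$ pointwise, so by induction its order divides $(d-1)^{\codim V^S-m}$. This completes the proof.
\end{proof}

\subsection{Examples}\label{examples}
The building blocks below are classical, cf.\ \cite{GAL,Zheng}. We combine them into wreath products in the same way as in Minkowski's theorem \cite{Serre}.

\begin{exmp}\label{chainform}
Let $f=x_0^{d-1}x_1+\cdots+x_{n-1}^{d-1}x_n+x_n^d$. At a critical point the equations $x_i\,\partial f/\partial x_i=0$ show that all the monomials of $f$ vanish. So $x_n=0$, and the equations $\partial f/\partial x_i=0$ for $i=n,\ldots,1$ give successively $x_{n-1}=\cdots=x_0=0$. Hence $f$ is smooth. It is preserved by the substitutions $x_i\mapsto\varepsilon^{a^i}x_i$ with $\varepsilon^{a^n}=1$, which form a group of order $(d-1)^n$.
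\end{exmp}

\begin{exmp}\label{klein}
Let $f_1=x_1^d$, and for $e\geq 2$ let $f_e=\sum_{i\in\mathbb Z/e}M_i$, where $M_i=x_i^{d-1}x_{i+1}$. At a critical point of $f_e$ we have $M_{i-1}=aM_i$ for all $i$. As $a^e\neq 1$, all $M_i$ vanish. If now $x_i\neq 0$, then $x_{i+1}=0$ and $\partial f_e/\partial x_{i+1}=x_i^{d-1}\neq 0$. Hence $f_e$ is smooth. For every $e\geq 1$ the form $f_e$ is preserved by the substitutions $x_i\mapsto\varepsilon^{a^i}x_i$ with $\varepsilon^{a^e-1}=1$ and by the cyclic permutations of the variables. These generate a group of order $e\,|a^e-1|$.

Set $m=\lfloor (n+1)/e\rfloor$. The sum of $m$ copies of $f_e$ and $n+1-me$ copies of $f_1$ in disjoint sets of variables is a smooth form on $V$. It is preserved by a group of order
\begin{equation}\label{wreath}
\big(e\,|a^e-1|\big)^m\cdot m!\cdot d^{\,n+1-me}.
\end{equation}
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{C}]
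Let $v_p$ denote the $p$-adic valuation. It remains to find for each prime $p$ a smooth form $f$ with $v_p(|\aut(f)|)\geq v_p(N)$. If $p$ divides $a$, then $v_p(N)=n\,v_p(d-1)$, and we use Example~\ref{chainform}.

Suppose that $p$ is odd and does not divide $a$, or that $p=2$ and $a\equiv 1\bmod 4$. Let $e$ be the order of $a$ modulo $p$, and set $m=\lfloor (n+1)/e\rfloor$. Then $v_p(a^i-1)$ equals $v_p(a^e-1)+v_p(i/e)$ if $e$ divides $i$, and is zero otherwise. So $v_p(N)=m\,v_p(a^e-1)+v_p(m!)$, which is at most the valuation of \eqref{wreath}.

Finally, suppose that $p=2$ and $a\equiv 3\bmod 4$. Take $e=2$ and $m=\lfloor (n+1)/2\rfloor$. Now $v_2(a^i-1)$ equals $1$ for $i$ odd and $v_2(a^2-1)+v_2(i/2)$ for $i$ even. So
$$v_2(N)=(n+1-m)+m\,v_2(a^2-1)+v_2(m!).$$
Since $v_2(d)=1$, this is exactly the valuation of \eqref{wreath}.
\end{proof}

\begin{rmk}
For plane cubics, plane quartics and cubic surfaces Theorem~\ref{C} gives $108$, $2016$ and $3240$ respectively. This agrees with the classical lists \cite{Dol}. For instance, the order of the automorphism group of a smooth plane quartic divides one of $168$, $96$ and $9$, and each of these three orders occurs.
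\end{rmk}

\section{Conjectures}\label{secconj}

Here we give the two counterexamples announced in the introduction and state what remains open.

\subsection{Genericity}
The strong genericity conjecture is formulated in \cite{GK} for all semi-simple groups. In this generality it fails even for ample line bundles.

\begin{exmp}\label{product}
Let $G=SL_2(\Co)\times SL_2(\Co)$ and $X=\PP^1\times\PP^1$. For every $d\geq 1$ the section $x_0^dy_0+x_1^dy_1$ of $\Oh(d,1)$ is regular. It is fixed by the torus formed by the pairs $\big(\mathrm{diag}(t,t^{-1}),\mathrm{diag}(t^{-d},t^d)\big)$. So its orbit map factors through $G/\Co^*$, which has the homotopy type of a compact 5-manifold. Hence the orbit map induces zero in degree 6, while $H^6(G,\Q)\neq 0$.
\end{exmp}

For $G$ simple our argument does not identify the finitely many exceptions. We propose the following description, which we are unable to prove.

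\begin{conj}
Let $G$ be simple and let $L$ be an ample line bundle over $G/P$. If every regular section of $L$ has finite stabiliser in $G$, then the division theorem holds for the action of $G$ on $\reg{G/P,L}$.
\end{conj}

\subsection{Parsimony}
The integer in the parsimony conjecture is $\delta(L)\mathbf m/|Z(G)|$, where $\mathbf m$ is the index of a certain subgroup of the top integral cohomology group of $G$. The conjecture applies whenever this integer is finite and non-zero, see \cite[\S5.2]{GK}.

\begin{exmp}\label{parsimony}
Let $G=SO_5(\Co)$, let $X\subset\PP^4$ be the invariant quadric, and take $L=\Oh(4)$. The centre of $G$ is trivial, and $\mathbf m$ is finite by \cite[\S4.2]{GK}. If $h$ is the hyperplane class, then the total Chern class of $J(L)$ is $(1+3h)^5/(1+2h)$, so $\delta(L)=284=4\cdot 71$. The conjecture therefore predicts a smooth zero locus $Z$ with an automorphism of order $71$.

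Such a $Z$ is a smooth complete intersection of type $(2,4)$ in $\PP^4$. Its canonical bundle is $\Oh(1)$, so $K_Z^2=8$ and $\chi(\Oh_Z)=6$, and Noether's formula gives $b_2(Z)=62$. A non-trivial rational representation of a group of order $71$ has dimension at least $70$. So the automorphism acts trivially on $H^2(Z,\Q)$, and hence on $H^0(Z,K_Z)$. As $K_Z$ is very ample, the automorphism is the identity, which is a contradiction.
\end{exmp}

\end{document}
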